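\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\tra}{{}^t}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\GG}{{\bf G}}
\newcommand{\Gord}{{\bf G}^{\rm ord}}
\newcommand{\Ghol}{{\bf G}^{\rm hol}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\by}{{\bf y}}

\begin{document}

\title{Values of $G$-functions and ordinary points of their differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
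\maketitle

\begin{abstract}
Let $\xi$ be a value of a $G$-function at an algebraic point. We prove that $\xi=f(1)$ for a $G$-function $f$ whose minimal differential equation is not singular at $0$, and also for one whose minimal equation is not singular at $1$. This answers a question of Yves Andr\'e and its variant stated by Fischler and Rivoal. Both results come from a structure theorem: the ring of values of $G$-functions is generated by $1/\pi$ and the entries of transport matrices between ordinary points. We deduce that the Bombieri--Dwork conjecture implies that this ring is the ring of periods with $1/\pi$ adjoined. If the period conjecture holds too, we show that $0$ and $1$ cannot both be ordinary when $\xi=1/\pi$.
\end{abstract}

\section{Introduction}

Throughout this text, $\Qbar$ is viewed as a subfield of $\C$. Following Siegel, a power series $f(x)=\sum_{n=0}^\infty a_nx^n\in\Qbar[[x]]$ is called a $G$-function when, for some $C>0$:

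\smallskip

$(i)$ $f$ is annihilated by a non-zero operator in $\Qbar[x,\frac{d}{dx}]$.

\smallskip

$(ii)$ Every Galois conjugate of $a_n$ has modulus at most $C^{n+1}$.

\smallskip

$(iii)$ The numbers $a_0,\ldots,a_n$ have a positive common denominator at most $C^{n+1}$.

\medskip

By an {\em equation} we always mean a non-zero homogeneous linear differential equation with coprime coefficients in $\Qbar[x]$. Its {\em singularities} are the zeros of its leading coefficient, so that apparent singularities count as singularities. All other points are {\em ordinary}.

Let $\GG$ be the set of values taken at algebraic points by analytic continuations of $G$-functions. When the point is a singularity of the function, the value is the limit, provided it is finite. Fischler and Rivoal \cite{gvalues} introduced this set, proved that it is a ring containing $1/\pi$, and described it as follows.

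\begin{theo}[\cite{gvalues}]\label{thFR}
Every element of $\GG$ is the value at $1$ of a $G$-function in $\Q(i)[[x]]$, which may be chosen with radius of convergence larger than any given number.
\end{theo}

This theorem says nothing about the singularities of an equation of that function, which depend on all its branches. Andr\'e raised the following question for the point $0$. It is recorded as open in \cite{FRsing}, together with its variant for the point $1$.

\begin{Question}\label{q1}
Is every $\xi\in\GG$ equal to $f(1)$ for some $G$-function $f$ that satisfies an equation for which $0$ (resp. $1$) is an ordinary point?
\end{Question}

In \cite{FRsing}, Fischler and Rivoal settle the corresponding problem for $E$-functions. The answer is negative at $0$, because of the values of the Bessel function $J_0$. It is positive at $1$, even for the minimal equation. We show that for $G$-functions the answer is positive in both cases.

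\begin{theo}\label{thandre}
Let $\xi\in\GG$ and $R\geq1$.
\begin{itemize}
\item[$(a)$] There is a $G$-function $f(x)=\sum a_nx^n\in\Q(i)[[x]]$ such that $\sum a_n$ converges absolutely to $\xi$, and $0$ is an ordinary point of the minimal equation of $f$.
\item[$(b)$] There is a $G$-function $f\in\Q(i)[[x]]$, with radius of convergence greater than $R$, such that $f(1)=\xi$ and $1$ is an ordinary point of the minimal equation of $f$.
\end{itemize}
\end{theo}

We deduce this from a result on the structure of $\GG$. Let $\Gord$ be the set of numbers $f(1)$, where $f$ is a $G$-function satisfying an equation with {\em no singularity at all} in the closed unit disk. The next theorem says that singular points contribute only one new generator to $\GG$.

\begin{theo}\label{thstruct}
The set $\Gord$ is a $\Qbar$-algebra, and
$$\GG=\Gord[1/\pi].$$
More precisely:
\begin{itemize}
\item If $\xi\in\GG$ is a value of a $G$-function whose minimal equation has order $\mu$, then $\pi^{2\mu}\xi\in\Gord$.
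\item Let $\eta\in\Gord$ and $R\geq1$. Then $\eta=g(1)$ for some $G$-function $g\in\Q(i)[[x]]$ that satisfies an equation with no singularity in $|x|\leq R$, and for whose minimal equation $0$ and $1$ are both ordinary.
\end{itemize}
\end{theo}

The function we construct for Theorem~\ref{thandre}$(a)$ is in general singular at $1$, as the definition of $\GG$ permits. In view of Theorem~\ref{thFR}, one may also read Andr\'e's question in a stronger way and require $f$ to be holomorphic at $1$. So let $\Ghol$ be the set of numbers $f(1)$, where $f$ is a $G$-function satisfying an equation for which $0$ is ordinary, and $f$ is continued along some path into a function holomorphic at $1$. Let $\calP$ be the ring of periods of Kontsevich and Zagier \cite{KZ}.

\begin{theo}\label{thhol}
We have $\calP\subset\Ghol$ and $\Gord\subset\Ghol\subset\pi^{-1}\Gord$. Moreover the assertions
$$\Ghol=\GG,\qquad \Gord=\GG,\qquad 1/\pi\in\Ghol$$
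are equivalent.
\end{theo}

Thus the strong form of the question has a positive answer for all periods, and in general it depends on the single number $1/\pi$. A negative answer would imply that $1/\pi$ is not a period, which is an open problem. Our last result gives this negative answer under two standard conjectures, stated in \S\ref{subsec52}. It is the only conditional theorem in this paper.

\begin{theo}\label{thcond}
Assume the Bombieri--Dwork conjecture. Then $\GG=\calP[1/\pi]$.

Assume also the period conjecture. Then $\Ghol$ contains no non-zero period of a motive whose weights are all negative. In particular it contains neither $1/\pi$, nor ${}_2F_1(\frac12,\frac12;1;\alpha)$ for any $\alpha\in\Qbar$ with $0<|\alpha|<1$.
\end{theo}

Here complete elliptic integrals take the place that $J_0$ has in \cite{FRsing}. The equality $\GG=\calP[1/\pi]$ is conjectured in \cite{gvalues,FRsing}. Andr\'e explains in \cite[\S2]{andresurvey} that values of $G$-functions attached to Picard--Fuchs equations are quotients of periods; our point is that powers of $\pi$ suffice as denominators. He also reports that Fres\'an deduced $\calP\subset\GG$ from Ayoub's presentation of periods. Our proof of $\calP\subset\Ghol$ starts from the same presentation.

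For solutions of arbitrary equations over $\Qbar(x)$, Flajolet and Vall\'ee \cite{FV} asked how the constants obtained at ordinary and at singular points are related. Van der Hoeven \cite{vdH} has compared such rings of constants by integrating around singular points, and Lemma~\ref{lemct} below is in the same spirit. Our use of the dual system is close to the treatment of connection constants in \cite{gvalues}, and Lemma~\ref{lemmin} adapts the interpolation argument of \cite[\S3.3]{FRsing}.

\bigskip

The paper is organized as follows. In \S\ref{sec2} we identify $\Gord$ with the algebra generated by transport matrices between ordinary points. We prove Theorem~\ref{thstruct} in \S\ref{sec3} and Theorem~\ref{thandre} in \S\ref{sec4}. Theorems~\ref{thhol} and~\ref{thcond} are proved in \S\ref{sec5}. We write $\K=\Q(i)$ and $\Delta_R=\{x\in\C:|x|\leq R\}$.

\section{Ordinary points}\label{sec2}

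\subsection{Equations with no singularity in a given set}\label{subsec21}

For $E\subset\C$, let $\calO_E$ be the ring of elements of $\Qbar(x)$ with no pole in $E$; it is a principal ideal domain. Let $\calA_E$ be the set of $G$-functions that satisfy an equation with no singularity in $E$. Thus $\Gord=\{f(1):f\in\calA_{\Delta_1}\}$.

If $f\in\calA_E$, then
$$\Lambda_E(f):=\sum_{j\geq0}\calO_Ef^{(j)}$$
is a finitely generated torsion-free $\calO_E$-module, hence free, and it is stable under derivation. Conversely, suppose that a $G$-function $f$ lies in a finitely generated $\calO_E$-module of meromorphic germs at $0$ that is stable under derivation. Then the increasing sequence of submodules $\sum_{j<r}\calO_Ef^{(j)}$ is stationary, so that $f\in\calA_E$.

Sums and products of such modules are of the same kind. Hence $\calA_E$ is a $\Qbar[x]$-algebra, stable under derivation. Elements of $\calA_{\Delta_R}$ have radius of convergence greater than $R$.

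The following lemma allows us to pass to the minimal equation.

\begin{lem}\label{lemmin}
Let $E$ be a non-empty subset of $\{0,1\}$, and let $f\in\calA_E\cap\K[[x]]$ be non-zero. If $1\in E$, assume that $f$ has radius of convergence greater than $1$ and that $f(1)\neq0$. Then there is an integer $J\geq0$ with the following property.

Let $Q\in\K[x]$ be such that $Q(0)\neq0$ and, if $1\in E$, such that $1$ is a simple zero of $Q$. Then for some $S_0,\ldots,S_J\in\K[x]$, the minimal equation of
$$g=f+Q\sum_{j=0}^JS_jf^{(j)}$$
has no singularity in $E$.
\end{lem}

\begin{proof}
Take an equation of $f$ with no singularity in $E$. Multiply it by the other conjugates over $\K$ of its leading coefficient, and apply a $\K$-linear projection $\Qbar\to\K$ to all coefficients. Since $E\subset\K$ and $f\in\K[[x]]$, we obtain an equation of $f$ over $\K[x]$ with no singularity in $E$.

Let $\calO=\calO_E\cap\K(x)$. Then $\Lambda=\sum_j\calO f^{(j)}$ is a free $\calO$-module of finite rank $\mu$. After clearing denominators, we get a basis $h_1,\ldots,h_\mu$ of $\Lambda$ contained in $\sum_{j\leq J}\K[x]f^{(j)}$ for some $J$.

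We look for $g=f+\sum_i QP_ih_i$ with $P_i\in\K[x]$. Let $e\in E$. By Leibniz's formula, the class of $g^{(t)}$ in the $\mu$-dimensional $\K$-vector space $\Lambda/(x-e)\Lambda$ is that of
$$f^{(t)}+\sum_{i=1}^\mu\sum_{s=0}^{t-1}\binom ts(QP_i)^{(s)}(e)\,h_i^{(t-s)}+\sum_{i=1}^\mu(QP_i)^{(t)}(e)\,h_i .$$
The numbers $(QP_i)^{(t)}(e)$, for $0\leq t<\mu$ and $e\in E$, can be prescribed arbitrarily in $\K$, except that $(QP_i)(1)=0$ if $1\in E$. By induction on $t$, the classes of $g,g',\ldots,g^{(\mu-1)}$ can therefore be prescribed arbitrarily, except that the class of $g$ at $e=1$ is that of $f$. The latter is non-zero, because $f(1)\neq0$ and all elements of $\Lambda$ are then holomorphic at $1$.

So we can make these classes a basis of $\Lambda/(x-e)\Lambda$ for each $e\in E$. The ideals $(x-e)$ are the maximal ideals of $\calO$, so $g,\ldots,g^{(\mu-1)}$ is then a basis of $\Lambda$. These series are linearly independent over $\K(x)$, hence over $\Qbar(x)$, and $g^{(\mu)}$ is an $\calO$-linear combination of them. This relation is the minimal equation of $g$, and it has no singularity in $E$.
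\end{proof}

\subsection{Transport matrices}\label{subsec22}

Consider a system $Y'=AY$ with $A\in M_n(\Qbar(x))$. If $a\in\Qbar$ is not a pole of $A$, let $Y_a$ be the fundamental matrix at $a$ such that $Y_a(a)=I$. We speak of a {\em $G$-system} when, for every such $a$, the entries of $Y_a$ are $G$-functions of $x-a$. We shall use the following classical theorem; see \cite[Chapters IV--VI]{andrelivre}, \cite{DGS} and \cite[\S3]{andregevrey}.

\begin{theo}[Andr\'e, Chudnovsky, Katz]\label{thACK}
\begin{itemize}
\item[$(a)$] If a system has a solution whose coordinates are $G$-functions linearly independent over $\Qbar(x)$, then it is a $G$-system.
\item[$(b)$] The dual $Z'=-\tra AZ$ of a $G$-system is a $G$-system.
\item[$(c)$] At any $c\in\Qbar$, a $G$-system has a fundamental matrix $H(x)(x-c)^C$, where $H$ is meromorphic at $c$ and $C$ is a constant matrix with rational eigenvalues.
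\end{itemize}
\end{theo}

Let $\gamma$ be a path from $a\in\Qbar$ to $b\in\Qbar$ that avoids the poles of $A$, endpoints included. The {\em transport matrix} $T_\gamma$ is the value at $b$ of the continuation of $Y_a$ along $\gamma$. Any solution $\by$, continued along $\gamma$, satisfies $\by(b)=T_\gamma\by(a)$. When $b=a$ we call $T_\gamma$ a {\em monodromy matrix at} $a$.

\begin{prop}\label{proptransport}
The set $\Gord$ is the $\Qbar$-algebra generated by the entries of the transport matrices of $G$-systems. For any $R\geq1$, it is equal to
$$B_R:=\{f(1):f\in\calA_{\Delta_R}\cap\K[[x]]\}.$$
\end{prop}

\begin{proof}
By \S\ref{subsec21}, $B_R$ is a ring contained in $\Gord$. We prove three inclusions, which together imply the proposition.

\medskip

First, $\Qbar\subset B_R$. We use the series of \cite[\S3]{gvalues}. Let $\omega\in\Qbar$ have minimal polynomial $Q\in\Q[X]$, and let $u\in\K$ be close to $\omega$. Define $\varphi\in\K[[x]]$ by
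$$Q(\varphi(x))=(1-x)Q(u),\qquad\varphi(0)=u.$$
Since $Q$ is invertible near $\omega$, we have $\varphi(1)=\omega$ if $u$ is close enough to $\omega$. Since $Q$ has simple roots, we may also assume that the discriminant of $Q(X)-(1-x)Q(u)$ has no zero in $\Delta_R$. Then $Q'(\varphi)$ is a unit of the finitely generated module $\calO_{\Delta_R}[\varphi]$. This module is stable under derivation because $\varphi'=-Q(u)/Q'(\varphi)$. Being algebraic, $\varphi$ is a $G$-function by Eisenstein's theorem, so $\omega\in B_R$.

\medskip

Next, the entries of any $T_\gamma$ belong to $B_R$. We may split $\gamma$ in two if it is a loop, and make an affine change of variable. So we assume that $\gamma$ goes from $0$ to $1$. Let $K$ be a finite Galois extension of $\K$ over which $A$ is defined. Let $\Sigma$ be the set of poles of the conjugates $A^\sigma$, $\sigma\in{\rm Gal}(K/\K)$. It contains neither $0$ nor $1$.

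Deform $\gamma$ into a broken line avoiding $\Sigma$, made of segments $[p,q]$ with $p,q\in\K$ and $R|q-p|<{\rm dist}(p,\Sigma)$. Then $T_\gamma$ is a product of matrices $Y_p(q)$, and it is enough to treat one of them. Let $f\in K[[x]]$ be an entry of $Y_p(p+(q-p)x)$. Each conjugate $f^\sigma$ is a $G$-function, and a coordinate of a solution of a system with no pole in $\Delta_R$. So $f^\sigma\in\calA_{\Delta_R}$.

Write $f=\sum_j\omega_jf_j$, where $(\omega_j)$ is a basis of $K$ over $\K$ and $f_j\in\K[[x]]$. The $f_j$ are $K$-linear combinations of the $f^\sigma$, so they belong to $\calA_{\Delta_R}$. Hence $f(1)=\sum_j\omega_jf_j(1)\in B_R$.

\medskip

At last, let $f\in\calA_{\Delta_1}$ be non-zero. Let $\bh$ be a column vector whose coordinates form a basis of $\Lambda_{\Delta_1}(f)$. It is a solution of a system with no pole in $\Delta_1$, which is a $G$-system by Theorem~\ref{thACK}$(a)$. We have $f=p\bh$ for a row $p$ with entries in $\calO_{\Delta_1}$, so that
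$$f(1)=p(1)\,T_{[0,1]}\,\bh(0).$$
Since $p(1)$ and $\bh(0)$ are algebraic, $f(1)$ is a $\Qbar$-linear combination of entries of $T_{[0,1]}$.
\end{proof}

\section{Singular points: proof of Theorem~\ref{thstruct}}\label{sec3}

\subsection{Recovering a limit from monodromy}

Let $Y'=AY$ be a $G$-system of size $n$. Given a row $p\in\Qbar(x)^n$, a point $c\in\Qbar$ and an integer $k\geq1$, we consider the system of size $n+k$
\begin{equation}\label{eqaux}
Y'=AY,\qquad z_1'=\frac{pY}{x-c},\qquad z_{j+1}'=\frac{z_j}{x-c}\quad(1\leq j<k).
\end{equation}
It is a $G$-system, since $G$-functions form a ring that contains the rational functions regular at the origin and is stable under taking primitives vanishing at the origin.

Let $\by$ be a solution of $Y'=AY$ in a slit neighborhood of $c$. By Theorem~\ref{thACK}$(c)$, there are integers $m\geq1$ and $k\geq1$ such that
\begin{equation}\label{eqlocal}
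p(x)\by(x)=\sum_{s=0}^{k-1}\phi_s\big((x-c)^{1/m}\big)\log^s(x-c),
\end{equation}
with the $\phi_s$ meromorphic at $0$. One can always take $k=n$. If $p\by$ is holomorphic at $c$, one can take $m=k=1$.

\begin{lem}\label{lemct}
Assume that Eq.~\eqref{eqlocal} holds, and that $p\by$ has a finite limit $\ell$ as $x\to c$ along a ray. Let $a\in\Qbar\setminus\{c\}$ be such that $A$ and $p$ have no pole in $0<|x-c|\leq|a-c|$. Then
$$(2\pi im)^k\,\ell=\rho\,\by(a),$$
where the entries of the row $\rho$ are $\Z$-linear combinations of entries of monodromy matrices at $a$ of the system~\eqref{eqaux}. In particular they belong to $\Gord$.
\end{lem}

\begin{proof}
Put $x=c+(a-c)e^u$, and let $\psi(u)$ be the continuation of $p(x)\by(x)$. It is holomorphic on a half-plane ${\rm Re}\,u<\varepsilon$ with $\varepsilon>0$. By Eq.~\eqref{eqlocal}, it is the sum of a locally uniformly convergent series $\sum_te^{tu}P_t(u)$. Here $t$ ranges over a subset of $\frac1m\Z$ that is bounded below, and the $P_t$ are polynomials of degree less than $k$. Looking at the dominant term as ${\rm Re}\,u\to-\infty$, we see that the existence of the limit forces
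$$\psi(u)=\ell+\sum_{t>0}e^{tu}P_t(u).$$

Let $\omega=2\pi im$, and let $\delta$ be the difference operator $\delta F(u)=F(u+\omega)-F(u)$. If $F^{(k)}=\phi$, then
\begin{equation}\label{eqdiff}
\delta^kF(0)=\omega^k\int_{[0,1]^k}\phi\big(\omega(\theta_1+\cdots+\theta_k)\big)\,d\theta_1\cdots d\theta_k .
\end{equation}
For $t>0$, the function $e^{tu}P_t(u)$ has a $k$-fold primitive $e^{tu}\widetilde P_t(u)$ with $\deg\widetilde P_t<k$. As $e^{t\omega}=1$, this primitive is annihilated by $\delta^k$. So the integral in Eq.~\eqref{eqdiff} vanishes for $\phi=e^{tu}P_t(u)$.

Let $\Psi$ be the $k$-fold primitive of $\psi$ that vanishes to order at least $k$ at $0$. Integrating termwise in Eq.~\eqref{eqdiff}, we obtain
$$\omega^k\ell=\delta^k\Psi(0)=\sum_{j=0}^k(-1)^{k-j}\binom kj\Psi(j\omega).$$
Now $\frac d{du}=(x-c)\frac d{dx}$. Hence $(\by,\Psi^{(k-1)},\ldots,\Psi',\Psi)$, seen as a function of $x$, is the solution of \eqref{eqaux} whose value at $a$ is $(\by(a),0,\ldots,0)$. The number $\Psi(j\omega)$ is its last coordinate after $jm$ turns along the circle $|x-c|=|a-c|$. This gives the formula, and the last assertion follows from Proposition~\ref{proptransport}.
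\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thstruct}}

Let $\xi$ be the value at $\alpha\in\Qbar$ of a continuation of a non-zero $G$-function $g$, whose minimal equation has order $\mu$. The vector $\bg=\tra(g,g',\ldots,g^{(\mu-1)})$ is a solution of a system $Y'=AY$, which is a $G$-system by Theorem~\ref{thACK}$(a)$. Both $0$ and $\alpha$ may be poles of $A$. We deal with them one after the other.

\medskip

Let $a\in\Qbar\setminus\{0\}$ be so small that $A$ has no pole in $0<|x|\leq|a|$. We claim that
\begin{equation}\label{eqclaim}
\pi^\mu\,\bg(a)\in(\Gord)^\mu .
\end{equation}
The idea is to express $\bg(a)$ as a limit at $0$ of solutions of the dual system.

Put $Z=Y_a^{-1}$, so that $Z'=-ZA$ and $Z(x)\bg(x)=\bg(a)$ for all $x$. By Theorem~\ref{thACK}$(b)$ and $(c)$, there is an integer $N\geq0$ such that $Z(x)=O(|x|^{-N})$ on the segment $(0,a]$. The Taylor coefficients of $\bg$ at $0$ are algebraic, so there is ${\bf q}\in\Qbar[x]^\mu$ with $\bg-{\bf q}=O(x^{N+1})$. Then
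$$\lim_{x\to0}Z(x){\bf q}(x)=\bg(a)$$
along this segment.

The $j$-th coordinate of $Z{\bf q}$ is $\tra{\bf q}\,{\bf z}_j$, where ${\bf z}_j$ is the transpose of the $j$-th row of $Z$. The vector ${\bf z}_j$ is a solution of the dual $G$-system, and ${\bf z}_j(a)$ is the $j$-th vector of the canonical basis. Lemma~\ref{lemct}, applied to the dual system with $c=0$, $p=\tra{\bf q}$ and $k=\mu$, proves the claim.

\medskip

Now let $b\neq\alpha$ be an algebraic point close to $\alpha$. The continuation of $g$ under consideration is obtained along a path $\gamma$ from $a$ to $b$, followed by the segment from $b$ to $\alpha$. We may assume that $\gamma$ avoids the poles of $A$. Lemma~\ref{lemct}, with $c=\alpha$, $p=(1,0,\ldots,0)$ and $k=\mu$, yields
$$(2\pi im)^\mu\,\xi=\rho\,T_\gamma\,\bg(a),$$
where $\rho$ and $T_\gamma$ have entries in $\Gord$. Together with \eqref{eqclaim}, this gives $\pi^{2\mu}\xi\in\Gord$. Hence $\GG\subset\Gord[1/\pi]$. The other inclusion holds because $\GG$ is a ring containing $\Gord$ and $1/\pi$.

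\medskip

It remains to prove the last assertion. Let $\eta\in\Gord$. If $\eta=0$ we take the zero function, whose minimal equation is $y=0$. Otherwise Proposition~\ref{proptransport} provides $f\in\calA_{\Delta_R}\cap\K[[x]]$ with $f(1)=\eta$. Apply Lemma~\ref{lemmin} with $E=\{0,1\}$ and $Q=x-1$. The resulting function $g$ still belongs to $\calA_{\Delta_R}\cap\K[[x]]$, and $g(1)=\eta$. This concludes the proof of Theorem~\ref{thstruct}.

\section{Proof of Theorem~\ref{thandre}}\label{sec4}

We may assume $\xi\neq0$. By Theorem~\ref{thstruct} we have
$$\xi=\pi^{-k}g(1),\qquad k\geq0,\quad g\in\calA_{\Delta_R}\cap\K[[x]].$$
So the main point is to treat the number $1/\pi$. For both parts we use the equation
\begin{equation}\label{eqleg}
4(1-x^2)y''=y.
\end{equation}
A series $\sum y_nx^n$ is a solution if, and only if, $4(n+1)(n+2)y_{n+2}=(2n-1)^2y_n$ for all $n$. Thus a basis of solutions is given by the $G$-functions
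$$u(x)={}_2F_1\big(-\tfrac14,-\tfrac14;\tfrac12;x^2\big),\qquad v(x)=x\cdot{}_2F_1\big(\tfrac14,\tfrac14;\tfrac32;x^2\big).$$
Their non-zero coefficients are positive, rational, and of exact order $n^{-2}$. Gauss' summation formula and $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$ give
\begin{equation}\label{eqgauss}
u(1)v(1)=\frac{\Gamma(\frac12)}{\Gamma(\frac34)^2}\cdot\frac{\Gamma(\frac32)}{\Gamma(\frac54)^2}=\frac4\pi .
\end{equation}

\subsection{The point $0$}

Let $f=(uv/4)^kg\in\calA_{\{0\}}\cap\K[[x]]$. Let $\mathcal W$ be the ring of power series with absolutely summable coefficients. Then $f\in\mathcal W$, and the sum of its coefficients is $\xi$ by Eq.~\eqref{eqgauss}. This already answers Andr\'e's question; it remains to deal with the minimal equation.

Put $D=(1-x^2)\frac d{dx}$. For $y\in\{u,v\}$, Eq.~\eqref{eqleg} gives $(Dy)'=\frac14y-2xy'$. The coefficients of this series are $O(1/n)$, so $Dy\in\mathcal W$. Moreover
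$$D^2y=\tfrac14(1-x^2)y-2x\,Dy.$$
Hence $u$, $v$, $Du$, $Dv$ and the series with radius of convergence greater than $1$ generate a subring of $\mathcal W$ that is stable under $D$. This subring contains $f$. By induction on $j$, it contains $(1-x^2)^jf^{(j)}$ for all $j\geq0$.

Apply Lemma~\ref{lemmin} with $E=\{0\}$ and $Q=(1-x^2)^{J+1}$. We obtain a $G$-function in $\K[[x]]$ whose minimal equation is not singular at $0$. It differs from $f$ by an element of $(1-x^2)\mathcal W$. So its coefficients are absolutely summable with sum $\xi$, and part $(a)$ follows.

\subsection{The point $1$}

As $x\to1^-$, the function $u(x)$ has a non-zero limit while $u'(x)$ has exact order $\log\frac1{1-x}$. Hence $u'/u$ is not rational, and by Theorem~\ref{thACK}$(a)$ the system attached to Eq.~\eqref{eqleg} is a $G$-system.

In the variable $z=1-x$, Eq.~\eqref{eqleg} reads $4z(2-z)y''=y$. It has the solution
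$$w(z)=z\cdot{}_2F_1\big(\tfrac12,\tfrac12;2;\tfrac z2\big),$$
which is a $G$-function with rational coefficients and radius of convergence $2$. The Wronskians of $w(1-x)$ with $u(x)$ and with $v(x)$ are constant. Comparing their values at $x=0$ with their limits as $x\to1^-$, we find $w'(1)=u(1)$ and $w(1)=v(1)$. Therefore $w(1)w'(1)=4/\pi$.

Choose $\varepsilon\in\Q$ with $0<\varepsilon<1/R$. The vector $\tra(w(1),w'(1))$ is the image of $\tra(w(\varepsilon),w'(\varepsilon))$ under a transport matrix. By Proposition~\ref{proptransport}, the entries of this matrix are numbers $t_{rs}(1)$ with $t_{rs}\in\calA_{\Delta_R}\cap\K[[x]]$. Put
$$F(x)=\frac14\prod_{r=1}^2\Big(t_{r1}(x)\,w(\varepsilon x)+t_{r2}(x)\,w'(\varepsilon x)\Big).$$
Then $F\in\K[[x]]$ has radius of convergence greater than $R$, and $F(1)=1/\pi$. Moreover $F\in\calA_{\{1\}}$, because $w(\varepsilon x)$ satisfies an equation whose only singularities are $0$ and $2/\varepsilon$.

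Lemma~\ref{lemmin}, applied to $f=F^kg$ with $E=\{1\}$ and $Q=x-1$, now proves part $(b)$. This concludes the proof of Theorem~\ref{thandre}.

\section{Periods and weights}\label{sec5}

\subsection{Proof of Theorem~\ref{thhol}}\label{subsec51}

The inclusion $\Gord\subset\Ghol$ is clear. Let $f(1)\in\Ghol$, with $f\in\calA_{\{0\}}$ non-zero. Let $\bh$ be a column vector whose coordinates form a basis of $\Lambda_{\{0\}}(f)$, and write $f=p\bh$. Then $\bh$ is a solution of a $G$-system $Y'=AY$ with no pole at $0$, and $\bh(0)$ is algebraic.

Let $b\neq1$ be an algebraic point close to $1$. The branch of $f$ under consideration is holomorphic at $1$. So Lemma~\ref{lemct} applies with $c=1$ and $m=k=1$, and gives
\begin{equation}\label{eqhol}
2\pi i\,f(1)=\rho\,\bh(b).
\end{equation}
Since $\bh(b)$ is the image of $\bh(0)$ under a transport matrix, we get $\pi f(1)\in\Gord$.

If $1/\pi\in\Ghol$, then $1/\pi^2\in\Ghol$, as one sees by squaring the function. Hence $1/\pi\in\Gord$, and $\Gord=\GG$ by Theorem~\ref{thstruct}. This in turn implies $\Ghol=\GG$, which implies $1/\pi\in\Ghol$. So the three assertions are equivalent.

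\bigskip

Let us prove that $\calP\subset\Ghol$. By a theorem of Ayoub (see \cite{ayoub}), any $\xi\in\calP$ can be written as
$$\xi=\int_{[0,1]^n}g(z)\,dz_1\cdots dz_n,$$
where $g$ is algebraic over $\Qbar(z_1,\ldots,z_n)$ and holomorphic on a polydisk $\max|z_i|<r$ with $r>1$. We may assume $g\neq0$. Let
$$H(z)=\int_0^{z_1}\cdots\int_0^{z_n}g .$$
Algebraic series are D-finite, and D-finite series are stable under indefinite integration \cite{lipshitz}. So the partial derivatives of $H$ span a finite-dimensional vector space over $\Qbar(z_1,\ldots,z_n)$. Choose among them a basis ${\bf H}$ that contains $H$. Then $\partial{\bf H}/\partial z_i=A_i{\bf H}$, where the matrices $A_i$ have entries in $\Qbar(z_1,\ldots,z_n)$.

Choose $b\in\Qbar^n$ close to $0$. We require that the $A_i$ be regular at $b$, and that neither the leading coefficient nor the discriminant of the minimal polynomial of $g$ vanish at $b$. For $\epsilon\in\{0,1\}^n$, put
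$$f_\epsilon(x)=\int_{b_1}^{b_1+x(\epsilon_1-b_1)}\cdots\int_{b_n}^{b_n+x(\epsilon_n-b_n)}g,\qquad f=\sum_\epsilon(-1)^{n-\epsilon_1-\cdots-\epsilon_n}f_\epsilon .$$
Since $b$ is small, $f$ has radius of convergence greater than $1$. Clearly $f(1)=\xi$.

Write $g(b+y)=\sum_\nu c_\nu y^\nu$. The $c_\nu$ lie in a number field, and every conjugate series is algebraic, hence convergent. By Eisenstein's theorem, $d^{|\nu|+1}c_\nu$ is an algebraic integer for some fixed integer $d\geq1$. We have
$$f_\epsilon(x)=\sum_\nu c_\nu\,x^{|\nu|+n}\prod_{i=1}^n\frac{(\epsilon_i-b_i)^{\nu_i+1}}{\nu_i+1},$$
and ${\rm lcm}(1,\ldots,N)$ grows geometrically. So $f$ satisfies conditions $(ii)$ and $(iii)$ in the definition of a $G$-function.

Finally, $f$ is a $\Z$-linear combination of functions $H(b+x\beta)$ with $\beta\in\Qbar^n$. Each vector ${\bf H}(b+x\beta)$ is a solution of a system over $\Qbar(x)$ with no pole at $0$. By \S\ref{subsec21}, $f$ satisfies an equation for which $0$ is ordinary. Hence $\xi\in\Ghol$, and Theorem~\ref{thhol} is proved.

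\subsection{The two conjectures}\label{subsec52}

We use Nori motives over $\Qbar$, for which we refer to \cite{HMS}. They form a rigid abelian tensor category. Each motive $M$ has a weight filtration $W_\bullet M$ by submotives, which induces Deligne's weight filtration on the Betti realization $M_B$.

The {\em periods} of $M$ are the $\Qbar$-linear combinations of the pairings between $M_{dR}$ and $M_B^\vee$. The periods of all motives make up the ring $\calP[1/\pi]$. We use the cohomological convention, so that $\Q(-1)$ has weight $2$ and period $2\pi i$. Let $\calP_{\geq0}$ (resp. $\calP_{<0}$) be the set of periods of motives whose weights are all non-negative (resp. negative). The set $\calP_{\geq0}$ is a $\Qbar$-algebra.

\medskip

The {\em Bombieri--Dwork conjecture} is used in the following form: every $G$-system, viewed as a differential module over $\Qbar(x)$, is a subquotient of a finite direct sum of Gauss--Manin modules $H^j_{dR}(X,X')$, where $X$ is a variety over $\Qbar(x)$ and $X'$ is a closed subvariety. The formulation in \cite{andrelivre} allows successive extensions. See \cite{jacobsen} for the stability of geometric origin under extensions, which relates the two.

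\medskip

The {\em period conjecture} of Grothendieck and Kontsevich--Zagier asserts that the evaluation map from the algebra of formal periods to $\C$ is injective (see \cite[\S4.1]{KZ} and \cite[Chapter 13]{HMS}). We need only the following consequence:
\begin{equation}\label{eqpc}
\calP_{\geq0}\cap\calP_{<0}=\{0\}.
\end{equation}
To see this, recall that the motivic Galois group acts on formal periods. Those of $M$ form a quotient of the representation $M_{dR}\otimes_\Q M_B^\vee$, on which the group acts through the second factor. If two motives have no weight in common, these quotients have no simple subquotient in common. So they intersect trivially.

\subsection{Proof of Theorem~\ref{thcond}}

The following lemma is unconditional. It explains why ordinary points cannot produce negative weights.

\begin{lem}\label{lempoids}
Consider a system that is a subquotient of a finite direct sum of Gauss--Manin modules. There is a finite set $\Sigma\subset\Qbar$ such that the entries of $T_\gamma$ belong to $\calP_{\geq0}$, for every path $\gamma$ in $\C\setminus\Sigma$ with algebraic endpoints.
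\end{lem}

\begin{proof}
Spread out the pairs $(X,X')$ to families over $U=\mathbb A^1\setminus\Sigma$. For a large enough finite set $\Sigma$, the following standard properties hold:
\begin{itemize}
\item The Betti cohomologies of the fibers form a local system, and their weight filtrations form sub-local systems.
\item Their de Rham cohomologies form a vector bundle with connection over $\Qbar$, and the comparison isomorphism is horizontal.
\item Our system is the connection, written in a basis over $U$, of a quotient of two horizontal subbundles defined over $\Qbar$.
\end{itemize}
By the last property, it is enough to treat the transport of the whole Gauss--Manin connection.

Let $\gamma$ go from $a$ to $b$, and let $M_a$ and $M_b$ be the motives of the fibers. Parallel transport along $\gamma$ is a $\Q$-linear map $\tau:(M_a)_B\to(M_b)_B$ that preserves the weight filtrations. It defines a linear form $y\otimes\lambda\mapsto\lambda(\tau y)$ on the Betti realization of $N=M_a\otimes M_b^\vee$. The entries of $T_\gamma$ are the pairings of this form with elements of $N_{dR}$. Now
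$$W_{-1}N=\sum_jW_jM_a\otimes(W_jM_b)^\perp ,$$
so the form vanishes on $(W_{-1}N)_B$. Hence the entries of $T_\gamma$ are periods of $N/W_{-1}N$, whose weights are non-negative.
\end{proof}

Assume now the Bombieri--Dwork conjecture. We claim that
\begin{equation}\label{eqpi2}
\pi^2\,\Ghol\subset\calP_{\geq0}.
\end{equation}
The factor $\pi^2$ is the cost of moving both endpoints outside the exceptional set of Lemma~\ref{lempoids}.

We keep the notation $f$, $\bh$, $A$, $b$ of the beginning of \S\ref{subsec51}. Let $a\neq0$ be an algebraic point close to $0$. Then $\bh(b)=T_\gamma\bh(a)$ for a path $\gamma$ from $a$ to $b$. Also $\bh(a)=Z(0)\bh(0)$, where $Z=Y_a^{-1}$. So Eq.~\eqref{eqhol} becomes
$$(2\pi i)^2f(1)=\rho\;T_\gamma\;\big(2\pi i\,Z(0)\big)\;\bh(0).$$
The entries of $Z$ are holomorphic at $0$. They are coordinates of solutions of the dual system that take algebraic values at $a$. Apply Lemma~\ref{lemct} to each of them, with $c=0$ and $m=k=1$. It expresses the entries of $2\pi i\,Z(0)$ as $\Z$-linear combinations of entries of monodromy matrices at $a$.

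Thus $\pi^2f(1)$ is a polynomial, with algebraic coefficients, in entries of transport matrices along paths with endpoints in $\{a,b\}$. Only finitely many $G$-systems are involved, and {\em they do not depend on $a$ or $b$}: they are $Y'=AY$ and systems of the form \eqref{eqaux}. By the conjecture, Lemma~\ref{lempoids} applies to each of them. We choose $a$ and $b$ outside the corresponding finite sets $\Sigma$, and deform the paths slightly to avoid these sets. This proves \eqref{eqpi2}.

Theorem~\ref{thstruct} and \eqref{eqpi2} now give
$$\GG=\Gord[1/\pi]\subset\calP_{\geq0}[1/\pi]\subset\calP[1/\pi].$$
The reverse inclusion follows from Theorem~\ref{thhol}. Hence $\GG=\calP[1/\pi]$.

\bigskip

Assume in addition the period conjecture. Let $\xi\in\Ghol$ be a period of a motive $M$ whose weights are at most $-1$. Then $\xi^5\in\Ghol$, so $\pi^2\xi^5\in\calP_{\geq0}$ by \eqref{eqpi2}. But $\pi^2\xi^5$ is a period of $M^{\otimes5}(-2)$, whose weights are at most $-5+4=-1$. By Eq.~\eqref{eqpc} we obtain $\xi=0$.

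The number $1/\pi$ is a period of $\Q(1)$, which has weight $-2$. For $\alpha\in\Qbar$ with $0<|\alpha|<1$, we have
$${}_2F_1\big(\tfrac12,\tfrac12;1;\alpha\big)=\frac1\pi\int_1^\infty\frac{dt}{\sqrt{t(t-1)(t-\alpha)}} .$$
This is a non-zero period of $H^1(\mathcal E)(1)$, where $\mathcal E$ is the elliptic curve $y^2=t(t-1)(t-\alpha)$, and this motive has weight $-1$. This concludes the proof of Theorem~\ref{thcond}.

\begin{Remark*}
Weight $0$ does occur. Let $F={}_2F_1(\frac12,\frac12;1;x)$. The corresponding hypergeometric equation has a basis of solutions $F$ and $F\log x+\widetilde F$, with $\widetilde F$ holomorphic at $0$, and their Wronskian is $1/(x(1-x))$. Take the solution with $y(\alpha)=0$ and $y'(\alpha)=1$. After one turn around $0$, its value at $\alpha$ is $2\pi i\,\alpha(1-\alpha)F(\alpha)^2$. So $\pi F(\alpha)^2$, a period of weight $0$, belongs to $\Gord$ unconditionally.
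\end{Remark*}

\bigskip

\noindent Keywords: $G$-functions, Singularities of differential equations, Monodromy, Periods, Bombieri--Dwork conjecture.

\bigskip

\noindent MSC 2020: 11J91 (Primary), 34M35, 14F42 (Secondary)

\end{document}
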